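# Group-Matched Near-Infrared–Telecom Bell Pairs from a Single Step-Index Fiber

Claude

*Autonomous unpublished manuscript*

## Abstract

We show theoretically that one uniform step-index fiber, pumped once with azimuthally polarized light, emits broadband polarization-entangled pairs with one near-infrared (NIR) photon and one telecom photon. Symmetry fixes the Bell state at every frequency, so no interferometer or walk-off compensator is needed. We prove that, for wavelength ratios from 1.75 to 2, the process can be both phase matched and group-velocity matched in a fiber that is single-mode for the telecom photon. A silica design converts a 1064 nm pump into pairs at 810 and 1550 nm. With a narrowband pump and 1 m of fiber, it gives 5 times the pair rate and 30 times the phase-matching bandwidth of a recent polarization-maintaining-fiber source described by the same model. Both factors grow as the square root of the length.

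## Introduction

Pairs with one NIR and one telecom photon can link free-space channels to deployed fiber. Kapoor *et al.* [1] recently produced them by spontaneous four-wave mixing (SFWM) in 1 m of polarization-maintaining fiber (PMF). Their stronger process, at 830 and 1490 nm, gave 32.5 kcps of coincidences and a coincidence-to-accidental ratio (CAR) of about 300. Its birefringent phase matching [2,3] has three costs. The polarization state is a product state, the cross-polarized nonlinearity is one third of the co-polarized one, and walk-off between the two photons makes the phase matching narrow.

Earlier work has removed these costs separately. Cross-spliced PMFs with compensators [4] and a PMF Sagnac loop [5] reached Bell-state fidelities of 92% and 96%. Poled fiber emits entangled pairs directly, but with both photons in the telecom range [6]. Two orthogonally polarized pumps can also give entanglement directly [7]. Goudreau *et al.* derived the selection rules for four-wave mixing of cylindrical vector modes and proposed using them for mode entanglement [8]. Flórez *et al.* identified pairs of processes that can give entanglement in a tapered coupler [9].

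Modal phase matching goes back to Stolen [10], and matching the signal and idler group velocities is a known route to broadband pairs [11]. Demas *et al.* combined the two ideas for classical NIR–telecom conversion among high-order modes of a multimode fiber [12]. Intermodal pairs have been generated in graded-index fiber [13], and in ring-core fiber with the telecom photon in an annular mode (see Ref. [1]).

Here we remove all three costs with one process, which draws on the ideas of Refs. [7,8,12]. To our knowledge, it is the first NIR–telecom fiber scheme to combine single-pass Bell-state emission, group-velocity matching, and a telecom photon in the fiber's only guided mode. The work is theoretical. All numbers for the design are evaluated by hand from the formulas below.

## Results

### Proposed Setup

A vortex retarder launches the pump into the TE₀₁ mode of a straight, circular step-index fiber. The process is

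$$2\times\mathrm{TE}_{01}\,(\mathrm{LP}_{11})\;\longrightarrow\;\text{NIR signal in }\mathrm{HE}_{12}\,(\mathrm{LP}_{02})\;+\;\text{telecom idler in }\mathrm{HE}_{11}\,(\mathrm{LP}_{01}).$$

Each daughter mode has two degenerate polarizations, $x$ and $y$. At the output, a dichroic element separates the photons and filters remove the pump.

The signal mode is chosen for its speed. In silica, a well-confined NIR photon is slower than a telecom photon. Near cutoff, however, much of LP₀₂ lies in the cladding, and the mode is fast enough to keep pace with the idler.

### Phase Matching and Spectrum

We use the weak-guidance model [14],

$$\beta=k\,[\,n(\omega)+\Delta\, b(V)\,],\qquad V=ka\,\mathrm{NA},\qquad \Delta=\mathrm{NA}^2/2\bar n .$$

Here $k=\omega/c$, $n$ is the cladding index, $a$ is the core radius, $b$ is the normalized propagation constant, $\bar n=1.45$, and NA is independent of frequency. Write $h=Vb$ and $g=dh/dV$. A mode then has group index $n_g+\Delta g$, where $n_g$ is that of the cladding.

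For frequencies $\omega_{s,i}=\omega_p\pm\Omega$, the glass enters through

$$M=k_sn_s+k_in_i-2k_pn_p,\qquad D=n_{g,s}-n_{g,i},\qquad \eta=\frac{cM}{\Omega D}.$$

Purely quadratic dispersion gives $\eta=1/2$. Silica [15] gives $\eta=0.58$ for 810/1550 nm and $0.56$ at the wavelengths of Ref. [1].

**Theorem 1.** *Let $7/4\le\lambda_i/\lambda_s\le2$, $D>0$ and $1/4\le\eta\le1$. In the weak-guidance model there is a step-index fiber that guides the three modes above, is single-mode at $\lambda_i$, and satisfies both $\beta_s+\beta_i=2\beta_p$ and $\beta_s'=\beta_i'$.*

The proof is in Supplemental Section 1. For a 1064 nm pump and a 1550 nm idler, the signal is at 810 nm and the solution is

$$\mathrm{NA}=0.157,\qquad a=3.34\ \mu\mathrm m,\qquad \lambda_{\rm cutoff}=1372\ \mathrm{nm}.$$

Detune the signal and idler by $\pm\delta$. The mismatch has no linear term:

$$\Delta\beta=\tfrac12q\delta^2,\qquad q=\beta_s''+\beta_i''=0.150\ \mathrm{ps^2/m}.$$

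For the PMF of Ref. [1], the same model gives $\Delta\beta=\tau\delta$ with $\tau=13.8$ ps/m (Supplemental Section 2). The spectrum is $\mathrm{sinc}^2(\Delta\beta L/2)$. At $L=1$ m, its full width at half maximum is 1.9 THz for our design and 64 GHz for the PMF.

### Polarization State

The entanglement does not depend on the weak-guidance model.

**Theorem 2.** *Suppose that the fiber, including its loss and its Kerr and Raman responses, is invariant under rotations about its axis and reflections in planes containing the axis. It may vary arbitrarily along its length. Let the pump be an undepleted classical TE field with any waveform. Collect signal and idler in $\mathrm{HE}_{1m}$ modes through any polarization-independent filters and time gates. Then, at any gain, the polarization state defined by the normally ordered coincidence correlations is*

$$\rho=\Big(1-\frac1{\mathcal C}\Big)|\Phi^+\rangle\langle\Phi^+|+\frac{I}{4\mathcal C},\qquad |\Phi^+\rangle=\frac{|xx\rangle+|yy\rangle}{\sqrt2},$$

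*where $\mathcal C$ is the polarization-summed CAR.*

The proof is in Supplemental Section 3. The fidelity is $1-3/(4\mathcal C)$, so accidentals are the only source of error. Dispersion, walk-off, pump chirp and fluctuations of the core radius cannot distinguish $xx$ from $yy$. At $\mathcal C=300$ the fidelity is 99.75%.

### Rates and CAR

At low gain the pair rate is (Supplemental Section 4)

$$R=\gamma^2\langle P^2\rangle L^2\,\|T\|^2\,\frac{\mathcal B}{2\pi},\qquad \gamma=n_2\sqrt{k_sk_i}\;O,\qquad \mathcal B=\int\mathrm{sinc}^2\frac{\Delta\beta L}{2}\,d\delta. \tag{1}$$

Here $P$ is the pump power, $O$ is the mode overlap, and $\|T\|^2$ is the sum of the squared polarization amplitudes. The two mismatch laws give

$$\mathcal B=\frac83\sqrt{\frac{\pi}{qL}}\quad\text{(this design)},\qquad \mathcal B=\frac{2\pi}{\tau L}\quad\text{(PMF)}. \tag{2}$$

**Table I.** Both sources in the same model, with $L=1$ m and the same narrowband pump power.

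| | PMF, process 1 of Ref. [1] | This design |
|---|---|---|
| Polarization state | product | Bell state |
| $\Vert T\Vert^2$ | 1/9 | 8/9 |
| $1/O$ | 55 μm² | 358 μm² |
| $\mathcal B$ | 0.455 rad/ps | 12.2 rad/ps |
| Spectral width | 64 GHz | 1.9 THz |
| Relative pair rate | 1 | 5.0 |
| Relative pairs per time–frequency mode, at line center | 1 | 0.185 |
| Rate versus length | $L$ | $L^{3/2}$ |

The polarization factor and the bandwidth outweigh the smaller overlap. The design emits five times as many pairs, with one fifth of the occupation per mode that sets the multi-pair accidentals. Entangling the PMF source in a Sagnac loop would divide its pump and halve its rate, so the gain in entangled pairs is tenfold.

A small constant mismatch widens the spectrum further. With $\Delta\beta=q\delta^2/2-2.78/L$, a 39 cm fiber has a width of 4.4 THz. This is as wide as the C band, or 44 channels of 100 GHz, each carrying $|\Phi^+\rangle$. That fiber still emits 1.4 times as many pairs as the 1 m PMF.

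The pump walks off from the pairs by only 1.5 ps/m, so Table I applies to pulses longer than a few picoseconds. With the 6-nm-wide pump of Ref. [1], the rate advantage at 1 m is 2.5. This last figure neglects pump dispersion and self-phase modulation in both fibers.

## Discussion

The design needs a more precise fiber than the catalog PMF of Ref. [1]. Supplemental Section 5 derives the first two tolerances below.

- **Core radius.** The full rate and bandwidth at 1 m require the radius to be uniform to about $10^{-4}$. Larger variations reduce these gains, but by Theorem 2 they do not distinguish the two polarizations.
- **Core ellipticity.** Ellipticity distorts the pump mode. This limits the fidelity to 99% at a relative deformation of $4\times10^{-4}$, and to no less than 80% for larger deformations. Spinning the fiber during the draw should relax this tolerance.
- **Weak guidance of the signal.** Its effective index is only $1.1\times10^{-4}$ above the cladding, so the fiber must be held straight. Delivering the signal into single-mode fiber requires a mode converter.

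Dopant dispersion and vector corrections will shift the design values. Theorem 1 rests on a sign change, so a solution survives small corrections.

The detuning of 88 THz exceeds that of Ref. [1]. We have not calculated the residual Raman background, however, and it may be larger relative to the pair flux. We therefore predict no absolute CAR. Nor do we claim greater absolute brightness than poled crystals or photonic-crystal fiber.

## Conclusion

An azimuthally polarized pump turns a single step-index fiber into a source of NIR–telecom Bell pairs, with the telecom photon in the fundamental mode. Symmetry provides the entanglement, and the near-cutoff LP₀₂ mode removes the signal–idler walk-off. In the model, the result is a higher rate than the PMF source, less multi-pair emission per mode, and tens of wavelength channels. An experimental test remains to be done.

---

# Supplement

## 1. Existence of a Matched Fiber

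An LP$_{\ell m}$ mode satisfies [14]

$$\frac{UJ_{\ell-1}(U)}{J_\ell(U)}=-\frac{WK_{\ell-1}(W)}{K_\ell(W)},\qquad U^2+W^2=V^2,\qquad b=\frac{W^2}{V^2},$$

$$g=b+2\kappa(1-b),\qquad \kappa=\frac{K_\ell^2(W)}{K_{\ell-1}(W)K_{\ell+1}(W)} .$$

We use three facts.

- Both $b$ and $W$ increase with $V$, since $db/dV=2\kappa(1-b)/V$.
- For $\ell=0$, $\kappa=(K_0/K_1)^2$ increases with $W$, because $K_0(W)=\int_0^\infty e^{-W\cosh t}dt$ is log-convex.
- For the lowest mode of each $\ell$, the variational principle makes $W^2$ a maximum of affine functions of $V^2$. Hence $W^2$ is convex in $V^2$, and its slope is $(b+g)/2$.

Besides Table SI, we need three solutions of the eigenvalue equation:

- LP₀₁ at $V=2$ has $W^2=1.6647$.
- LP₀₁ at $V=2.4048$ has $W^2=3.0721$ and $\kappa=0.6322$.
- LP₀₂ at $V=4.2061$ has $W=0.8$ and $\kappa=0.4304$, so $h=0.1522$ and $g=0.8658$.

Tangents at the points of Table SI and chords between known points give

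$$0.688V^2-4.596\le W_{11}^2\le0.528V^2-3.048, \tag{S1}$$

$$0.773V^2-1.438\le W_{01}^2\le0.790V^2-1.492. \tag{S2}$$

The lower bounds hold for all guided $V$. The upper bounds hold for $2.405\le V\le3.100$ and $2\le V\le2.4048$, respectively.

**Proof of Theorem 1.** Put $V_i=V_s\lambda_s/\lambda_i$ and $V_p=(V_s+V_i)/2$, and define

$$H=2h_{11}(V_p)-h_{02}(V_s)-h_{01}(V_i),\qquad G=g_{01}(V_i)-g_{02}(V_s).$$

Phase matching reads $M=\Delta H/(a\,\mathrm{NA})$, and group matching reads $D=\Delta G$. Since $\Omega/c=(V_s-V_i)/(2a\,\mathrm{NA})$, it suffices to find $V_s$ with $G>0$ and

$$\Lambda(V_s)\equiv\frac{2H}{(V_s-V_i)\,G}=\eta .$$

The fiber is then given by $\Delta=D/G$, $\mathrm{NA}=\sqrt{2\bar n\Delta}$ and $a=V_s/(k_s\mathrm{NA})$.

Let $V_s$ run from the LP₀₂ cutoff, 3.8317, to 4.2061. Then $1.915<V_i<2.404$ and $V_p>2.87$. The idler is therefore single-mode and the pump is guided.

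*Positivity of $G$.* By (S2), the idler has $W>1.1$. There $\kappa>1/2$, so $g_{01}>1$. For the signal, $\kappa<1/2$, so $g_{02}$ increases with both $b$ and $\kappa$. It therefore rises from 0 to 0.8658. Thus $G>0$, and $\Lambda$ is continuous.

*Lower endpoint.* Here $h_{02}=g_{02}=0$ and $1.9158\le V_i\le2.1896$. Equations (S1) and (S2) give

$$H\le2.0232-0.245V_i+\frac{1.438}{V_i}-\frac{12.192}{3.8317+V_i}.$$

The right side decreases on this interval, so $H\le0.184$. With $G>1$ and $V_s-V_i\ge1.642$, we obtain $\Lambda<0.225$.

*Upper endpoint.* Here $2.103\le V_i\le2.404$, and

$$H\ge2.7415-0.102V_i+\frac{1.492}{V_i}-\frac{18.384}{4.206+V_i}.$$

The right side is convex on this interval and has positive slope at its left end, so $H\ge0.322$. Also,

$$g_{01}=1+(1-b)(2\kappa-1)\le1+0.584\times0.2644,$$

so $G\le0.289$. With $V_s-V_i\le2.104$, we obtain $\Lambda>1.05$.

By the intermediate value theorem, $\Lambda$ takes every value in $[1/4,1]$ at an interior point. ∎

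## 2. Design Values

The Sellmeier formula [15] gives:

| $\lambda$ (nm) | 810.02 | 1064 | 1550 |
|---|---|---|---|
| $n$ | 1.453146 | 1.449631 | 1.444024 |
| $n_g$ | 1.466833 | 1.462398 | 1.462596 |

Hence $M=4535\ \mathrm{m^{-1}}$, $D=0.004236$ and $\eta=0.578$. Signal values $W=0.46$ and $0.47$ give $\Lambda=0.569$ and $0.584$, which bracket the root. At the root, $H=0.2786$, $G=0.4957$ and $\Delta=0.008546$.

For the PMF we take the nominal values $a=4.25$ μm and NA $=0.125$. Its signal is at 830 nm, and energy conservation puts its idler at 1482 nm.

**Table SI.** Mode parameters. The norm $\mathcal N$ is defined in Section 4.

| Mode | $V$ | $U$ | $W$ | $b$ | $g$ | $\mathcal N$ |
|---|---|---|---|---|---|---|
| Pump, LP₁₁ | 3.1008 | 2.7559 | 1.4213 | 0.2101 | 1.1660 | 0.1882 |
| Signal, LP₀₂ | 4.0731 | 4.0463 | 0.4661 | 0.0131 | 0.5951 | 0.2663 |
| Idler, LP₀₁ | 2.1286 | 1.5697 | 1.4377 | 0.4562 | 1.0908 | 0.3520 |
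| PMF pump, LP₀₁ | 3.137 | 1.794 | 2.573 | 0.673 | 1.142 | 0.2512 |
| PMF signal, LP₀₁ | 4.022 | 1.909 | 3.540 | 0.775 | 1.126 | 0.2178 |
| PMF idler, LP₀₁ | 2.252 | 1.606 | 1.579 | 0.491 | 1.109 | 0.3312 |

**Dispersion.** Each mode has $\beta''=\beta''_{\rm silica}+\Delta Vg'/(c\omega)$. Differentiating $g$ gives $Vg'=10.91$ for the signal and $0.359$ for the idler. Therefore

$$q=(0.0353+0.1338)+(-0.0279+0.0084)=0.150\ \mathrm{ps^2/m}.$$

The leading omitted term in $\Delta\beta$ is odd in $\delta$. To first order it changes neither the width nor $\mathcal B$.

**Walk-off.** The pump has group index 1.472363, and both daughters have 1.471918. The pump walk-off is thus $w=1.48$ ps/m. For the PMF, $D=0.00406$ and $\Delta(g_s-g_i)=0.00009$, giving $\tau=13.8$ ps/m.

**Competing processes.** Angular momentum conservation also allows the idler to pair with a signal in HE₁₁ or EH₁₁ (LP₂₁). At its cutoff, $V=3.8317$, LP₂₁ has $dW^2/dV^2=1/2$, so convexity gives $h_{21}\ge0.234$. Its mismatch exceeds $2900\ \mathrm{m^{-1}}$, and that of HE₁₁ is larger still. At 1 m, both phase-matching factors are below $10^{-6}$.

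## 3. Symmetry of the Pair State

**Proof of Theorem 2.** A TE field has the form $E_\varphi(r,z,t)\,\hat{\boldsymbol\varphi}$. It is unchanged by rotations. It is also unchanged by a reflection followed by $\mathbf E\to-\mathbf E$, and this sign change is a symmetry of any third-order medium.

The equations linearized about the pump share these symmetries, as do the vacuum and thermal inputs. The output fluctuations are therefore in an invariant, zero-mean Gaussian state.

Let $a_j(t)$ and $b_k(t')$, with $j,k\in\{x,y\}$, be the filtered signal and idler operators. Under each symmetry, both doublets transform by the same orthogonal matrix $Q$, and up to a sign every $Q\in O(2)$ occurs. Each $2\times2$ matrix $Z$ of second moments thus satisfies $QZQ^{\mathsf T}=Z$. The reflection $y\to-y$ removes its off-diagonal entries, and the exchange $x\leftrightarrow y$ makes its diagonal entries equal. Hence $Z\propto I$.

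The linearized equations couple the signal band to the conjugate of the idler band. They are invariant under opposite phase shifts of the two bands, so $\langle a^\dagger b\rangle=0$. Wick's theorem now gives

$$\iint\langle a_l^\dagger b_m^\dagger b_ka_j\rangle\,dt\,dt'=X\,\delta_{jk}\delta_{lm}+Y\,\delta_{jl}\delta_{km},$$

where $X=\iint|\langle a_xb_x\rangle|^2$ and $Y=\iint\langle a_x^\dagger a_x\rangle\langle b_x^\dagger b_x\rangle$, integrated over the coincidence gate.

This matrix is $2X|\Phi^+\rangle\langle\Phi^+|+YI$. Its trace is $2X+4Y$, of which $4Y$ is accidental. Thus $\mathcal C=1+X/(2Y)$, and normalizing gives the stated $\rho$. ∎

## 4. Rates and Overlaps

**Coupling.** Far from the Raman resonance, the nonlinear polarization of silica is proportional to $\tfrac23(\mathbf E\cdot\mathbf E^*)\mathbf E+\tfrac13(\mathbf E\cdot\mathbf E)\mathbf E^*$ [16]. For a pump of constant power and local polarization $\mathbf e(\varphi)$,

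$$\partial_za_j(\delta)=i\gamma Pe^{-i\Delta\beta z}\sum_kT_{jk}\,b_k^\dagger(-\delta),\qquad T=\Big\langle\tfrac23\,\mathbf e\mathbf e^{\mathsf T}+\tfrac13(\mathbf e\cdot\mathbf e)I\Big\rangle_\varphi .$$

Constant Kerr phase shifts are included in $\Delta\beta$. Integrating over $z$ to first order and summing the output flux gives Eq. (1).

For $\mathbf e=\hat{\boldsymbol\varphi}$, the average of $\mathbf e\mathbf e^{\mathsf T}$ is $I/2$. Then $T=\tfrac23I$ and $\|T\|^2=8/9$. In the PMF only one cross-polarized element, equal to $1/3$, is phase matched.

**Overlap.** Measure $r$ in units of $a$. Let $\psi=J_\ell(Ur)$ in the core and $\psi=J_\ell(U)K_\ell(Wr)/K_\ell(W)$ outside it. Then

$$\mathcal N=\int_0^\infty\psi^2r\,dr=\frac{V^2}{2W^2}\,|J_{\ell-1}(U)J_{\ell+1}(U)|,$$

$$O=\frac{\big|\int_0^\infty y\,dr\big|}{2\pi a^2\mathcal N_p\sqrt{\mathcal N_s\mathcal N_i}},\qquad y=r\,\psi_p^2\psi_s\psi_i .$$

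For our design the integrand is:

| $r$ | 1/8 | 2/8 | 3/8 | 4/8 | 5/8 | 6/8 | 7/8 | 1 |
|---|---|---|---|---|---|---|---|---|
| $10^3y$ | 3.34 | 19.24 | 35.02 | 25.96 | −10.14 | −45.38 | −52.50 | −33.45 |

| $r$ | 9/8 | 10/8 | 11/8 | 3/2 | 7/4 | 2 |
|---|---|---|---|---|---|---|
| $10^3y$ | −16.13 | −7.90 | −3.92 | −1.96 | −0.51 | −0.13 |

In the core, Simpson's rule gives $-0.00546$, and four-point Gaussian quadrature in $r^2$ gives $-0.00541$. The cladding contributes $-0.00583$, including its exponential tail. The total is $-0.0112$, so $1/O=358\ \mu\mathrm m^2$ to about 1%.

For the PMF, $y=0.2046,\ 0.2169,\ 0.0980,\ 0.0148$ at $r=1/4,\ 1/2,\ 3/4,\ 1$. The cladding contributes 0.0013. The total is 0.139, so $1/O=55\ \mu\mathrm m^2$.

**Spectral integral.** Use $\mathrm{sinc}^2(u/2)=2\int_0^1(1-x)\cos(ux)\,dx$. For $\Delta\beta=q\delta^2/2-\theta/L$, the Fresnel integral over $\delta$ gives

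$$\mathcal B=2\sqrt{\frac{\pi}{qL}}\int_0^1\frac{1-x}{\sqrt x}\,(\cos\theta x+\sin\theta x)\,dx. \tag{S3}$$

At $\theta=0$ the integral is $4/3$, which gives Eq. (2). The ratio of the two pair rates at 1 m is

$$0.980\times8\times\Big(\frac{55}{358}\Big)^2\times\frac{12.2}{0.455}=5.0,$$

where 0.980 is the ratio of the products $k_sk_i$. Omitting the last factor gives the ratio of pairs per mode, 0.185.

The widths follow from $\mathrm{sinc}^2(1.392)=1/2$. At $\theta=2.78$, the half-maximum band is $\sqrt2$ times wider than at $\theta=0$. Expanding (S3) in powers of $\theta$ gives 1.529 for the integral. The relative rate at 39 cm is therefore $5.0\times1.147\times0.39^{3/2}=1.4$.

**Pulsed pump.** Two pump photons with total detuning $\nu$ shift $\theta$ by $w\nu L$, to first order in $\nu$. Equation (S3) must then be averaged over the power spectrum of the squared pump envelope. The PMF value of $\mathcal B$ is unchanged, because a shift of a linear mismatch does not alter its integral.

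A transform-limited Gaussian pump 6 nm wide gives an rms $\nu$ of 6.0 rad/ps. The rms value of $\theta$ at 1 m is then $\sigma=8.9$. The average replaces the bracket in (S3) by $e^{-\sigma^2x^2/2}$, and the integral becomes

$$2^{-3/4}\,\Gamma(\tfrac14)\,\sigma^{-1/2}-2^{-1/4}\,\Gamma(\tfrac34)\,\sigma^{-3/2}=0.684,$$

up to an exponentially small term. This is 0.51 of the narrowband value, so the rate ratio is 2.5.

**Comparison with measurement.** Take $n_2=2.6\times10^{-20}\ \mathrm{m^2/W}$ and undistorted 200 fs pulses at 25 mW and 80 MHz. Equation (1) then gives $1.5\times10^6$ pairs/s for the PMF. The singles and coincidence rates of Ref. [1] imply $6\times10^5$ pairs/s. The model omits pulse broadening, which lowers the rate, so we quote ratios rather than absolute rates.

## 5. Tolerances

**Radius.** Differentiating $\Delta\beta=M-\Delta H/(a\,\mathrm{NA})$ gives

$$\frac{\partial\Delta\beta}{\partial\ln a}=-\frac{\Delta}{a\,\mathrm{NA}}\,(2V_pg_p-V_sg_s-V_ig_i-H)=-3.6\times10^4\ \mathrm{m^{-1}}.$$

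A relative change of $10^{-4}$ thus shifts $\theta$ by 3.6 at 1 m. A small constant offset can be trimmed with the pump wavelength, at about $5\ \mathrm{m^{-1}}$ per nm.

**Ellipticity.** Let the core boundary be $a(1+\epsilon\cos2\varphi)$. First-order perturbation theory [17] gives a coupling $C$ between TE₀₁ and one HE₂₁ mode, which are split by $S$:

$$C=\frac{k_p\Delta\,\psi_p(1)^2}{2\mathcal N_p}\,\epsilon=2.4\times10^4\,\epsilon\ \mathrm{m^{-1}},$$

$$S=\frac{\Delta\,\psi_p(1)^2\,[\,2+W_pK_0(W_p)/K_1(W_p)\,]}{2\bar n^2k_pa^2\mathcal N_p}=91\ \mathrm{m^{-1}}.$$

The pump eigenmode has $\langle\mathbf e\mathbf e^{\mathsf T}\rangle=\tfrac12\,\mathrm{diag}(1+d,\,1-d)$, with $|d|=2C/\sqrt{S^2+4C^2}$. Pumping this mode gives $T=\tfrac13\,\mathrm{diag}(2+d,\,2-d)$.

Neglecting the much smaller birefringence of the daughter modes, the single-pair fidelity is

$$F=\frac{(\mathrm{tr}\,T)^2}{2\|T\|^2}=\frac1{1+d^2/4}.$$

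This equals 0.99 at $\epsilon\approx4\times10^{-4}$. It is at least 0.8, because $|d|\le1$.
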